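\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{metatheorem}{Metatheorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\X}{\mathbf X}
\newcommand{\BB}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Supercritical rough parabolic systems\\ and the H\"older threshold $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
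\maketitle

\begin{abstract}
We study parabolic systems with rough gradient noise whose matrix coefficients need not commute. For the equation $dv=L_tv\,dt+\sum_kB_kv\,d\X^k$, where $B_k$ has order $\sigma$ relative to $L_t$ and $\X$ is a geometric $\gamma$-H\"older rough path, the semigroup approach requires $\sigma<\gamma$. We show that if the symmetric parts of the $B_k$ and their commutators with the underlying scale gain an order $\kappa$, the right condition is $\sigma<\gamma(1+\kappa)$. For second order systems with symmetric first order noise this reads $\gamma>1/3$. In that range we prove local well-posedness of symmetrizable quasilinear systems, including viscous systems of conservation laws with rough fluxes, without any smallness assumption. The condition is optimal up to the case of equality. In particular, for every $\gamma<1/3$, an explicit linear system on the circle with skew-adjoint noise has a smooth solution which loses energy to infinite frequency in finite time, and which has several continuations satisfying the energy inequality.
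\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivations}

This paper is concerned with quasilinear parabolic systems
\begin{equation}\label{eq:quasi}
du=\big(a^{ij}(t,x,u)\partial_i\partial_ju+f(t,x,u,\nabla u)\big)dt
+\big(b^j_k(x,u)\partial_ju+F_k(x,u)\big)d\X^k_t
\end{equation}
for an unknown $u\colon[0,T]\times\T^n\to\R^m$, and with their abstract linear counterpart
\begin{equation}\label{eq:lin}
dv_t=L_tv_t\,dt+B_kv_t\,d\X^k_t .
\end{equation}
Here $\X$ is a weakly geometric rough path over $\R^d$ of H\"older exponent $\gamma$, and repeated indices are summed.

The mild approach to rough evolution equations was initiated by Gubinelli and Tindel \cite{GT} and pursued in \cite{GH}. Gerasimovi\v cs, Hocquet and Nilssen \cite{GHN} extended it to non-autonomous generators and unbounded noise coefficients, and Hocquet and Neam\c tu \cite{HN} to quasilinear equations. It applies when the noise costs $\sigma<\gamma$ units of regularity, one unit being the order of $L_t$. Gradient noise in a second order equation has $\sigma=1/2$. It is therefore supercritical as soon as $\gamma<1/2$, which includes the Brownian rough path.

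It is observed in \cite{GHN} that transport noise escapes this restriction, thanks to the energy method of \cite{DGHT,HH}. Scalar equations with gradient noise can also be treated by characteristics \cite{CFO,BKMZ} or through a kinetic formulation \cite{LPS}. These arguments use that the noise has a scalar principal symbol, so that commutators of the $B_k$ are again of first order. For systems, a $j$-fold bracket of the $B_k$ generally has order $j$, and there are no characteristics. Symmetric systems were proposed as a target by Bailleul and Gubinelli \cite{BG}, whose $L^2$ theory covers a class of drivers containing scalar transport. For Brownian motion, linear parabolic systems can be solved by It\^o calculus \cite{KR}, and hyperbolic ones are studied under additional structural conditions in \cite{Abo}. We know of no earlier pathwise well-posedness result for general symmetric matrices $b^j_k(x)$ and $\gamma<1/2$, even for linear equations.

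Our objective is to find out how far beyond $\sigma<\gamma$ well-posedness extends when the noise conserves energy to leading order. The answer can be guessed as follows. On the spectral subspace where $-L_t\approx\lambda$, the noise rotates the solution by an angle of order one in time $\lambda^{-\sigma/\gamma}$. In the supercritical regime many such rotations take place during the damping time $\lambda^{-1}$. A rotation is harmless in itself. What matters is the energy that it creates or moves to other frequencies, and this is measured by $B_k+B_k^*$ and by commutators. If these gain a factor $\lambda^{-\kappa}$, energy changes at rate at most $\lambda^{\sigma/\gamma-\kappa}$, which has to be compared with the damping rate $\lambda$. We show that this count is correct in both directions. Precise statements are given in Theorems \ref{thm:lin}, \ref{thm:quasi} and \ref{thm:sharp}.

\begin{metatheorem}
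If $\sigma<\gamma(1+\kappa)$, equation \eqref{eq:lin} is globally well-posed, and its propagator has the usual parabolic smoothing. If $\gamma>1/3$, every symmetrizable parabolic system \eqref{eq:quasi} is locally well-posed in Sobolev spaces of high order. If $\sigma>\gamma(1+\kappa)$, and in particular for \eqref{eq:quasi} with $\gamma<1/3$, then regularity, energy balance, uniqueness and continuity in $\X$ can all fail.
\end{metatheorem}

The exponent $1/3$ found here is thus a property of the equation, unrelated to the number of iterated integrals in the rough path. The linear theorem holds for all $\gamma\in(0,1)$. We leave open the borderline case $\sigma=\gamma(1+\kappa)$. Our counterexamples use specially constructed paths, and say nothing about typical realizations of fractional Brownian motion.

The positive results rest on an energy inequality for each dyadic frequency block (Proposition \ref{prop:key}). We sew the energy of the block only up to the time scale $\lambda^{-\sigma/\gamma}$, keeping the factor $\lambda^{-\kappa}$ at every order of the expansion, and let the damping act on longer scales. Several ingredients are borrowed. The notion of solution and the remainder bounds are those of unbounded rough drivers \cite{BG,DGHT}, which go back to Davie \cite{Dav}; see \cite{NV} for drivers of higher order. Estimating an energy flux by a commutator is familiar from Onsager's problem \cite{CCFS}, and the passage from linear to quasilinear systems follows the classical theory of symmetric systems \cite{Kato}. The counterexample is related to the linear shell models of \cite{MSV}, and it produces non-uniqueness by reversing a cascade in time, as in \cite{Dep}. Its specific feature is a word which is invisible to the truncated signature but shifts the frequency.

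Section \ref{sec:results} contains the setting and the statements. The energy inequality and the linear theorem are proved in Section \ref{sec:energy}, and quasilinear systems are treated in Section \ref{sec:quasi}. The cascade is constructed in Section \ref{sec:cascade}. Section \ref{sec:examples} collects further examples.

\subsection{General notation}

We fix $T<\infty$ and let $\T=\R/2\pi\Z$. For $s\le r\le t$ we write $\delta y_{t,s}=y_t-y_s$ and $\delta g_{t,r,s}=g_{t,s}-g_{t,r}-g_{r,s}$. The letter $\tau$ always stands for $t-s$. Constants hidden in $\lesssim$ may depend on $T$, on the exponents and on the constants in the assumptions. They are uniform over subintervals of $[0,T]$.

We use the sewing lemma in the following form, obtained by repeated bisection. If $g$ takes values in a Banach space and $z>1$, then
\begin{equation}\label{eq:sew}
\sup\frac{|g_{t,s}|}{\tau^z}<\infty
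\quad\Longrightarrow\quad
\sup\frac{|g_{t,s}|}{\tau^z}\lesssim\sup\frac{|\delta g_{t,r,s}|}{\tau^z}.
\end{equation}

\section{Settings and main results}\label{sec:results}
\subsection{Functional analytic framework}

Let $\Lambda\ge1$ be a self-adjoint operator with compact resolvent on a real Hilbert space $(\BB_0,\la\cdot,\cdot\ra)$. Complex Hilbert spaces are regarded as real ones. For $\alpha\in\R$, let $\BB_\alpha$ be the space with norm $|y|_\alpha=|\Lambda^\alpha y|_0$, and let $\BB_\infty=\bigcap_\alpha\BB_\alpha$. For a linear operator $K$ on $\BB_\infty$ we write
\[
K=O_\rho(c)\qquad\text{if}\qquad |Ky|_{\alpha-\rho}\lesssim_\alpha c\,|y|_\alpha\quad\text{for all }\alpha\in\R,\ y\in\BB_\infty .
\]
Such an operator is extended by density, and its adjoint $K^*$ satisfies the same bounds. The main example is $\Lambda=1-\Delta$ on $L^2(\T^n;\R^m)$, for which $\BB_\alpha=H^{2\alpha}$.

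We fix exponents $\gamma\in(0,1)$, $\kappa\in(0,1]$ and $\sigma\ge\gamma$. The last condition is no restriction, since the hypotheses below only bound orders from above.

\subsection{Rough paths and drivers}

Let $N=\lfloor1/\gamma\rfloor$, so that $N\gamma\le1<(N+1)\gamma$. A weakly geometric $\gamma$-H\"older rough path \cite{FV} has entries $\X^I_{t,s}$ indexed by words $I=k_1\cdots k_j$ of length $j\le N$. For a Lipschitz path they are
\[
\X^{k_1\cdots k_j}_{t,s}=\int_{s<r_1<\dots<r_j<t}dX^{k_1}_{r_1}\cdots dX^{k_j}_{r_j}.
\]
We set $\varrho_\gamma(\X)=\max_I\sup|\X^I_{t,s}|/\tau^{|I|\gamma}$. We write $\X^{(\nu)}\to\X$ if all entries converge uniformly and $\sup_\nu\varrho_\gamma(\X^{(\nu)})<\infty$. Every weakly geometric rough path is a limit of smooth paths in this sense, with norms bounded in terms of $\varrho_\gamma(\X)$ \cite[Ch.~8]{FV}. All rough paths below are weakly geometric.

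\begin{defn}\label{def:driver}
A \emph{driver} is a family of operators $A^j_{t,s}$, $0\le j\le N$, with $A^0=\id$, such that
\begin{equation}\label{eq:driver}
A^j_{t,s}=\sum_{i=0}^jA^i_{t,r}A^{j-i}_{r,s},\qquad A^j_{t,s}=O_{j\sigma}(\tau^{j\gamma}).
\end{equation}
It is \emph{almost unitary} if in addition, for $1\le j\le N$,
\begin{equation}\label{eq:unitary}
U^j_{t,s}:=\sum_{i=0}^j(A^i_{t,s})^*A^{j-i}_{t,s}=O_{j\sigma-\kappa}(\tau^{j\gamma}),
\qquad
[\Lambda,A^j_{t,s}]=O_{1+j\sigma-\kappa}(\tau^{j\gamma}).
\end{equation}
\end{defn}

\begin{defn}\label{def:sol}
Let $A$ be a driver, and let $t\mapsto L_t$ be strongly measurable with $L_t=O_1(1)$. A bounded, weakly continuous path $v\colon[0,T]\to\BB_\alpha$ is a \emph{solution in $\BB_\alpha$} if
\[
v^\natural_{t,s}:=v_t-\sum_{j=0}^NA^j_{t,s}v_s-\int_s^tL_rv_r\,dr
\qquad\text{satisfies}\qquad
\sup\frac{|v^\natural_{t,s}|_{\alpha-(N+1)\sigma}}{\tau^{(N+1)\gamma}}<\infty .
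\]
Solutions of \eqref{eq:lin} are understood with respect to the driver
\begin{equation}\label{eq:canonical}
A^j_{t,s}=\X^{k_1\cdots k_j}_{t,s}\,B_{k_j}\cdots B_{k_1}.
\end{equation}
\end{defn}

\subsection{Assumptions and main results}

\begin{ass}\label{ass:lin}
\begin{enumerate}
\item[(L)] The map $t\mapsto L_t$ is strongly measurable, and there are $c_0,C_0>0$ such that, uniformly in $t$,
\[
L_t=O_1(1),\qquad[\Lambda,L_t]=O_{2-\kappa}(1),\qquad\la L_ty,y\ra\le-c_0|y|_{1/2}^2+C_0|y|_0^2 .
\]
\item[(B)] For $k=1,\dots,d$,
\[
B_k=O_\sigma(1),\qquad B_k+B_k^*=O_{\sigma-\kappa}(1),\qquad[\Lambda,B_k]=O_{1+\sigma-\kappa}(1).
\]
\end{enumerate}
\end{ass}

Nothing is assumed about the brackets $[B_k,B_l]$ or the size of the $B_k$, and $L_t$ needs no regularity in time.

\begin{thm}[Supercritical linear equations]\label{thm:lin}
Suppose that Assumption \ref{ass:lin} holds and that
\begin{equation}\label{eq:cond}
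\sigma<\gamma(1+\kappa).
\end{equation}
For every $\gamma$-H\"older rough path $\X$, every $\alpha\in\R$ and $y\in\BB_\alpha$, equation \eqref{eq:lin} has a unique solution $v_t=S_{t,s}y$ in $\BB_\alpha$ on $[s,T]$ with $v_s=y$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $v\in C([s,T];\BB_\alpha)$ and $S_{t,s}=S_{t,r}S_{r,s}$. For all $\beta\ge\alpha$,
\[
|S_{t,s}y|_\beta\le C|t-s|^{-(\beta-\alpha)}|y|_\alpha ,
\]
where $C$ depends on $\X$ only through a bound on $\varrho_\gamma(\X)$.
\item If $y^{(\nu)}\to y$ in $\BB_\alpha$ and $\X^{(\nu)}\to\X$, then $v^{(\nu)}\to v$ in $C([s,T];\BB_\alpha)$.
\item If $B_k^*=-B_k$ for all $k$ and $y\in\BB_0$, then $v\in L^2(s,T;\BB_{1/2})$ and
\[
|v_t|_0^2=|y|_0^2+2\int_s^t\la L_rv_r,v_r\ra\,dr .
\]
\end{enumerate}
\end{thm}

For second order systems with symmetric first order noise one has $\sigma=\kappa=1/2$, and \eqref{eq:cond} becomes $\gamma>1/3$. The same condition suffices in the quasilinear case.

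\begin{ass}\label{ass:quasi}
The coefficients of \eqref{eq:quasi} are smooth in $(x,u,\nabla u)$, and all these derivatives are jointly continuous in $(t,x,u,\nabla u)$. There is a smooth, symmetric, positive definite matrix $\Sigma(x,u)$ such that all the matrices $\Sigma b^j_k$ are symmetric and
\[
z\cdot\Sigma(x,u)a^{ij}(t,x,u)\xi_i\xi_j\,z>0\qquad\text{for all }\xi\in\R^n\setminus\{0\},\ z\in\R^m\setminus\{0\}.
\]
\end{ass}

Write \eqref{eq:quasi} as $du=G_t(u)dt+V_k(u)d\X^k$, and set $V_{lk}=DV_k[V_l]$. Let $\gamma\in(1/3,1/2]$, and denote by $\|\cdot\|_\ell$ the norm of $H^\ell(\T^n;\R^m)$. We call $u\in C([0,T'];H^\ell)$ a \emph{solution} of \eqref{eq:quasi} if
\begin{equation}\label{eq:davie}
u^\natural_{t,s}:=\delta u_{t,s}-\int_s^tG_r(u_r)dr-V_k(u_s)\X^k_{t,s}-V_{lk}(u_s)\X^{lk}_{t,s}
\end{equation}
satisfies $\|u^\natural_{t,s}\|_{\ell-3}=O(\tau^{3\gamma})$.

\begin{thm}[Solvability of \eqref{eq:quasi}]\label{thm:quasi}
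Let $\gamma\in(1/3,1/2]$, let $\ell\ge n+30$ be an integer, and suppose that Assumption \ref{ass:quasi} holds. For every $\gamma$-H\"older rough path $\X$ and every $u_0\in H^\ell$, equation \eqref{eq:quasi} has a unique maximal solution. Either it exists on $[0,T]$, or $\|u_t\|_\ell\to\infty$ at the maximal time. For given coefficients, its lifespan is bounded below in terms of $\|u_0\|_\ell$ and $\varrho_\gamma(\X)$.

If $u$ exists on $[0,T']$, $u_0^{(\nu)}\to u_0$ in $H^\ell$ and $\X^{(\nu)}\to\X$, then the corresponding solutions exist on $[0,T']$ for large $\nu$ and converge to $u$ in $C([0,T'];H^\ell)$.
\end{thm}

We have made no attempt to optimize $\ell$. The exponent $1/3$, on the other hand, cannot be lowered. This is shown by the following system for $v\colon[0,T]\times\T\to\C^2\simeq\R^4$:
\begin{equation}\label{eq:circle}
dv=\partial_x^2v\,dt+\begin{pmatrix}0&1\\1&0\end{pmatrix}\partial_xv\,d\X^1
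+\Big(E\,\partial_xv+\tfrac12E'v\Big)d\X^2,
\qquad E(x)=\begin{pmatrix}0&e^{ix}\\e^{-ix}&0\end{pmatrix}.
\end{equation}

\begin{thm}[Optimality]\label{thm:sharp}
Let $\sigma>\gamma(1+\kappa)$. There are a scale $(\BB_\alpha)$ and skew-adjoint operators $B_1,B_2$ which, together with $L=1-\Lambda$, satisfy Assumption \ref{ass:lin} and have the following property. For some constant $C$ and arbitrarily small $T_*>0$, there exist a rough path $\X$ on $[0,2T_*]$ with $\varrho_\gamma(\X)\le C$ and a datum $y\in\BB_\infty$ with $|y|_0=1$ such that:
\begin{enumerate}[label=(\roman*)]
\item All solutions of \eqref{eq:lin} in $\BB_0$ starting from $y$ agree on $[0,T_*]$. They take values in $\BB_\infty$ before $T_*$, and
\[
\inf_{t<T_*}|v_t|_0\ge\tfrac34,\qquad|v_{T_*}|_0\le\tfrac14,\qquad\lim_{t\uparrow T_*}|v_t|_\beta=\infty\quad\text{for all }\beta>0 .
\]
\item There are two solutions $v^\pm$ starting from $y$ with $|v^\pm_{2T_*}\mp y|_0\le\frac14$. Both lie in $L^2(0,2T_*;\BB_{1/2})$ and satisfy
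\[
|v_t^\pm|_0^2-2\int_0^t\la Lv_r^\pm,v_r^\pm\ra\,dr\le1 .
\]
Each is a weak limit of classical solutions driven by piecewise linear paths converging to $\X$.
\end{enumerate}
If $\sigma=\kappa=1/2$, so that the hypothesis reads $\gamma<1/3$, the equation can be taken to be \eqref{eq:circle}.
\end{thm}

\subsection{An illustrating example: viscous systems of conservation laws}

Consider the system
\begin{equation}\label{eq:claw}
du=\Delta u\,dt+\sum_{j=1}^n\partial_j\big(g^j(u)\big)\,d\X^j_t ,
\end{equation}
a viscous, vector-valued version of the equations studied in \cite{LPS}. Suppose that the smooth fluxes $g^j$ admit an entropy $\eta$ with $D^2\eta>0$ on $\R^m$. By \cite{FL}, the matrices $D^2\eta\,Dg^j$ are symmetric, so Assumption \ref{ass:quasi} holds with $\Sigma=D^2\eta$. A concrete case is the nonlinear acoustic system
\[
d\rho=\Delta\rho\,dt+\sum_j\partial_jv_j\,d\X^j,\qquad dv_j=\Delta v_j\,dt+\partial_jp(\rho)\,d\X^j\quad(\text{no sum}),
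\]
with $p'>0$ and $\Sigma=\mathrm{diag}(p'(\rho),1,\dots,1)$. Its matrices do not commute when $n\ge2$.

Let $\X$ be the lift of a fractional Brownian motion with Hurst index in $(1/3,1/2]$, for instance Stratonovich Brownian motion. It is almost surely the limit of its dyadic piecewise linear approximations, for some $\gamma>1/3$ \cite[Ch.~15]{FV}. By Theorem \ref{thm:quasi}, on a single event of full probability, \eqref{eq:claw} has a unique maximal solution for all data in $H^\ell$. This solution is continuous in the datum and is the limit of its Wong--Zakai approximations.

\section{A frequency-localized energy inequality}\label{sec:energy}
\subsection{Remainder estimates}

We set $\theta=\sigma/\gamma\ge1$. The first lemma is the a priori estimate of \cite{BG,DGHT}, written at an arbitrary level $N$. It uses neither \eqref{eq:unitary}, nor \eqref{eq:cond}, nor coercivity.

\begin{lem}\label{lem:rem}
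Let $v$ be a solution in $\BB_\alpha$ and $M=\sup_t|v_t|_\alpha$. For $0\le j<N$ let $R^j_{t,s}=v_t-\sum_{i=0}^jA^i_{t,s}v_s$. Then
\[
|R^j_{t,s}|_{\alpha-(j+1)\sigma}\lesssim M\tau^{(j+1)\gamma},\qquad
|v^\natural_{t,s}|_{\alpha-(N+1)\sigma}\lesssim M\tau^{(N+1)\gamma}.
\]
\end{lem}

\begin{proof}
Let $c<\infty$ be the supremum in Definition \ref{def:sol}. Fix $\vartheta\in(0,1]$, put $\mu=\vartheta\tau^{-1/\theta}$, so that $\mu^\sigma=\vartheta^\sigma\tau^{-\gamma}$, and let $\Pi=\mathbf 1_{\Lambda\le\mu}$. The definition of $R^j$ gives
\[
|(1-\Pi)R^j_{t,s}|_{\alpha-(j+1)\sigma}\lesssim M\sum_{i=0}^j\mu^{-(j+1-i)\sigma}\tau^{i\gamma}\lesssim_\vartheta M\tau^{(j+1)\gamma}.
\]
For the low frequencies we write $R^j_{t,s}=v^\natural_{t,s}+\sum_{i>j}A^i_{t,s}v_s+\int_s^tL_rv_rdr$, and get
\[
|\Pi R^j_{t,s}|_{\alpha-(j+1)\sigma}\lesssim c\,\mu^{(N-j)\sigma}\tau^{(N+1)\gamma}
+M\sum_{i>j}\mu^{(i-j-1)\sigma}\tau^{i\gamma}+M\mu^{(1-(j+1)\sigma)_+}\tau .
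\]
The last term is $\lesssim M\tau^{(j+1)\gamma}$, because $(j+1)\gamma\le1$ and $\mu\tau\lesssim1$. Hence
\begin{equation}\label{eq:Rj}
|R^j_{t,s}|_{\alpha-(j+1)\sigma}\le(C_\vartheta M+C\vartheta^\sigma c)\,\tau^{(j+1)\gamma}.
\end{equation}
By the first relation in \eqref{eq:driver}, $\delta v^\natural_{t,r,s}=\sum_{i=1}^NA^i_{t,r}R^{N-i}_{r,s}$. Therefore \eqref{eq:sew} yields $c\le C_\vartheta M+C\vartheta^\sigma c$, with new constants. Taking $\vartheta$ small gives $c\lesssim M$, and we conclude by \eqref{eq:Rj}.
\end{proof}

\subsection{Commutator estimates}

Fix a smooth function $\chi$ supported in $[1/2,2]$ such that $\sum_\lambda\chi(z/\lambda)^2=1$ for $z\ge1$. Here and below $\lambda$ runs over $\{1,2,4,\dots\}$. Let $P=P_\lambda=\chi(\Lambda/\lambda)$. Then $|Py|_b\lesssim\lambda^{b-a}|y|_a$ for all $a,b\in\R$, and
\[
\|y\|_{(\alpha)}^2:=\sum_\lambda\lambda^{2\alpha}|P_\lambda y|_0^2
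\]
defines an equivalent norm on $\BB_\alpha$, equal to $|y|_0$ when $\alpha=0$. Given a driver, we introduce the symmetric bilinear forms
\[
Q^j_{t,s}(y,z)=\sum_{i=0}^j\la PA^i_{t,s}y,PA^{j-i}_{t,s}z\ra .
\]

\begin{lem}\label{lem:comm}
Let $a,b\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $[\Lambda,K]=O_{1+\rho}(c)$, then $|[P,K]y|_0\lesssim c\,\lambda^{\rho-a}|y|_a$.
\item If $A$ is almost unitary and $1\le j\le N$, then
\[
|Q^j_{t,s}(y,z)|\lesssim\tau^{j\gamma}\lambda^{j\sigma-\kappa-a-b}|y|_a|z|_b .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) On the complexified spaces we have
\[
[e^{i\xi\Lambda},K]=i\int_0^\xi e^{i\zeta\Lambda}[\Lambda,K]e^{i(\xi-\zeta)\Lambda}\,d\zeta ,
\]
as is checked on eigenvectors of $\Lambda$. The group $e^{i\zeta\Lambda}$ is unitary on each $\BB_\alpha$. By Fourier inversion, $[\phi(\Lambda/\lambda),K]=O_{1+\rho}(c/\lambda)$ for every $\phi\in C_c^\infty(\R)$. Take $\tilde\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/2,2]$, and let $\tilde P=\tilde\chi(\Lambda/\lambda)$. Since $P=P\tilde P$,
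\[
[P,K]=P[\tilde P,K]+[P,K]\tilde P .
\]
In the first term we use $|Pz|_0\lesssim\lambda^{1+\rho-a}|z|_{a-1-\rho}$, and in the second $|\tilde Py|_{1+\rho}\lesssim\lambda^{1+\rho-a}|y|_a$.

(ii) Both $|PA^i_{t,s}y|_0$ and $|A^i_{t,s}Py|_0$ are $\lesssim\tau^{i\gamma}\lambda^{i\sigma-a}|y|_a$. By (i) and \eqref{eq:unitary}, their difference $[P,A^i_{t,s}]y$ satisfies this bound with an extra factor $\lambda^{-\kappa}$. Up to an admissible error we may therefore replace $Q^j_{t,s}(y,z)$ by
\[
\sum_{i=0}^j\la A^i_{t,s}Py,A^{j-i}_{t,s}Pz\ra=\la Py,U^j_{t,s}Pz\ra ,
\]
which is bounded as claimed by \eqref{eq:unitary}.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{prop:key}
Suppose that $L$ satisfies \textup{(L)}, that $A$ is an almost unitary driver, and that $\varepsilon:=1+\kappa-\theta>0$. Let $v$ be a solution in $\BB_\alpha$ and $M=\sup_t|v_t|_\alpha$. Then, for all $\lambda$ and $t$,
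\begin{equation}\label{eq:key}
|P_\lambda v_t|_0^2\le e^{-c_0\lambda t}|P_\lambda v_0|_0^2+C\lambda^{-2\alpha-\varepsilon}\min(1,\lambda t)^\gamma M^2 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\lambda$ and set
\[
e_t=|Pv_t|_0^2,\qquad g_t=2\la PL_tv_t,Pv_t\ra,\qquad J_t=e_t-e_0-\int_0^tg_r\,dr .
\]
Thus $J$ is the energy supplied to the block by the noise. Let $\Xi_{t,s}=\sum_{j=1}^NQ^j_{t,s}(v_s,v_s)$.

\smallskip
\emph{Step 1: expansion of $J$.} Insert
\[
Pv_t=\sum_{j=0}^NPA^j_{t,s}v_s+\int_s^tPL_rv_r\,dr+Pv^\natural_{t,s}
\]
into $e_t$. The path $Pv$ is $\gamma$-H\"older and $(N+1)\gamma\le1+\gamma$. Expanding the square, we obtain
\begin{equation}\label{eq:qual}
\delta J_{t,s}-\Xi_{t,s}=O(\tau^{(N+1)\gamma}),
\end{equation}
with a constant depending on $\lambda$.

\smallskip
\emph{Step 2: sewing.} By \eqref{eq:driver},
\[
Q^j_{t,s}(y,z)=\sum_{i+l+l'=j}Q^i_{t,r}(A^l_{r,s}y,A^{l'}_{r,s}z).
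\]
The terms with $i=0$ add up to $Q^j_{r,s}(y,z)$. Consequently
\begin{align*}
-\delta\Xi_{t,r,s}
&=\sum_{i=1}^N\Big(Q^i_{t,r}(v_r,v_r)-\sum_{l+l'\le N-i}Q^i_{t,r}(A^l_{r,s}v_s,A^{l'}_{r,s}v_s)\Big)\\
&=\sum_{i=1}^N\Big(Q^i_{t,r}(R^{N-i}_{r,s},v_r)+\sum_{l=0}^{N-i}Q^i_{t,r}(A^l_{r,s}v_s,R^{N-i-l}_{r,s})\Big).
\end{align*}
Only forms $Q^i$ with $i\ge1$ occur, so every term carries the gain $\lambda^{-\kappa}$ of Lemma \ref{lem:comm}. Measuring $R^j$ in $\BB_{\alpha-(j+1)\sigma}$ by Lemma \ref{lem:rem}, and $A^lv_s$ in $\BB_{\alpha-l\sigma}$, we find
\[
|\delta\Xi_{t,r,s}|\lesssim\lambda^{-2\alpha-\kappa}(\lambda^\theta\tau)^{(N+1)\gamma}M^2 .
\]
By \eqref{eq:qual} and \eqref{eq:sew}, the same bound holds for $\delta J_{t,s}-\Xi_{t,s}$. Estimating $\Xi$ by Lemma \ref{lem:comm}, we get
\[
|\delta J_{t,s}|\lesssim\lambda^{-2\alpha-\kappa}(\lambda^\theta\tau)^\gamma M^2\qquad\text{for }\tau\le\lambda^{-\theta}.
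\]
Longer intervals are cut into pieces of length at most $\lambda^{-\theta}$. Since $\theta\ge1$, we obtain for all $s\le t$
\begin{equation}\label{eq:flux}
|\delta J_{t,s}|\lesssim\lambda^{-2\alpha-\kappa}\big((\lambda^\theta\tau)^\gamma+\lambda^\theta\tau\big)M^2
\le\lambda^{-2\alpha-\varepsilon}\big((\lambda\tau)^\gamma+\lambda\tau\big)M^2 .
\end{equation}

\smallskip
\emph{Step 3: damping.} By (L) and Lemma \ref{lem:comm}(i) with $\rho=1-\kappa$,
\[
g_t=2\la L_tPv_t,Pv_t\ra+2\la[P,L_t]v_t,Pv_t\ra\le-c_0\lambda e_t+C\lambda^{1-\kappa-2\alpha}M^2 .
\]
The function $e-J$ is absolutely continuous with derivative $g$. Integrating the resulting differential inequality gives
\begin{align*}
e_t\le{}&e^{-c_0\lambda t}e_0+C\lambda^{-2\alpha-\kappa}\min(1,\lambda t)M^2\\
&+e^{-c_0\lambda t}\delta J_{t,0}+c_0\lambda\int_0^te^{-c_0\lambda(t-r)}\delta J_{t,r}\,dr .
\end{align*}
By \eqref{eq:flux}, the second line is $\lesssim\lambda^{-2\alpha-\varepsilon}\min(1,\lambda t)^\gamma M^2$. Since $\varepsilon\le\kappa$, this proves \eqref{eq:key}.
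\end{proof}

\begin{cor}\label{cor:key}
In the setting of Proposition \ref{prop:key}, let $\eta=\min(\gamma,\varepsilon/2)$. For $K\ge1$ and $0\le\beta\le\varepsilon/4$,
\begin{gather}
\|v_t\|_{(\alpha)}^2\le\|v_0\|_{(\alpha)}^2+Ct^\eta M^2,\label{eq:a}\\
\sum_{\lambda>K}\lambda^{2\alpha}|P_\lambda v_t|_0^2\le\sum_{\lambda>K}\lambda^{2\alpha}|P_\lambda v_0|_0^2+CK^{-\varepsilon}M^2,\label{eq:b}\\
|v_t|_{\alpha+\beta}\lesssim t^{-\beta}M .\label{eq:c}
\end{gather}
Moreover $M\lesssim|v_0|_\alpha$.
\end{cor}

\begin{proof}
Multiply \eqref{eq:key} by $\lambda^{2\alpha}$, or by $\lambda^{2\alpha+2\beta}$, and sum over $\lambda$. For \eqref{eq:a} use $\min(1,\lambda t)^\gamma\le(\lambda t)^\eta$. On an interval of small fixed length, \eqref{eq:a} bounds the supremum of $|v|_\alpha$ by a multiple of its initial value. Iteration gives the last claim.
\end{proof}

\begin{rem}\label{rem:range}
For given $\alpha$, these proofs use the operator bounds on finitely many spaces only. Take $\Lambda=1-\Delta$, $\alpha=0$, $N=2$ and $\sigma=\kappa=1/2$. Lemma \ref{lem:comm} is then applied with $a,b\in\{0,-1/2,-1\}$, and the bounds in (L), \eqref{eq:driver} and \eqref{eq:unitary} are needed only between spaces $H^r$ with $|r|\le5$.
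\end{rem}

\subsection{Proof of Theorem \ref{thm:lin}}

\emph{The driver \eqref{eq:canonical} is almost unitary.} Property \eqref{eq:driver} follows from Chen's relation, and the bound on $[\Lambda,A^j]$ from the Leibniz rule. For a smooth path, differentiation in $t$ gives
\[
U^j_{t,s}=\sum_{l+l'=j-1}\int_s^t(A^l_{r,s})^*(B_k+B_k^*)A^{l'}_{r,s}\,dX^k_r .
\]
By the shuffle identity, this equals $\sum_{|I|=j}C_I\X^I_{t,s}$. Each $C_I$ is independent of the path, and is a sum of products of $j$ factors, one of the form $B_k+B_k^*$ and the others of the form $B_l$ or $B_l^*$. The identity extends to rough paths by approximation. Hence \eqref{eq:unitary} holds, and $U^j=0$ if all $B_k$ are skew-adjoint.

\smallskip
\emph{Uniqueness} follows from linearity and the last claim of Corollary \ref{cor:key}.

\smallskip
\emph{Existence.} We may take $s=0$. Let $X^{(\nu)}$ be smooth paths converging to $\X$, and let $\Pi_\nu$ be the projection on the first $\nu$ eigenvectors of $\Lambda$. The operators $\Pi_\nu L_t\Pi_\nu$ and $\Pi_\nu B_k\Pi_\nu$ satisfy Assumption \ref{ass:lin} on $\Pi_\nu\BB_0$, uniformly in $\nu$. Let $v^{(\nu)}$ solve the corresponding linear ODE driven by $X^{(\nu)}$, with datum $\Pi_\nu y$. Its remainder is $O(\tau^2)$, so it is a solution in the sense of Definition \ref{def:sol}.

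By Corollary \ref{cor:key}, the $v^{(\nu)}$ are uniformly bounded in $\BB_\alpha$, and by \eqref{eq:b} they take values in a fixed compact subset of $\BB_\alpha$. By Lemma \ref{lem:rem} they are equicontinuous in $\BB_{\alpha-\sigma}$. They are therefore precompact in $C([0,T];\BB_\alpha)$. The truncated operators converge strongly, so the uniform remainder bound of Lemma \ref{lem:rem} passes to any limit point, which is thus a solution.

\smallskip
\emph{Properties.} The flow property follows from uniqueness, and (ii) from uniqueness and the compactness argument just given. Estimate \eqref{eq:c} is the smoothing bound for $\beta-\alpha\le\varepsilon/4$. A solution in a smaller space of the scale is also a solution in a larger one, so the operators $S_{t,s}$ are consistent. The general smoothing bound follows by cutting $[s,t]$ into finitely many equal parts.

For (iii), note that on $[s',T]$ with $s'>s$, the path $v$ is a solution in every $\BB_\beta$. We may then repeat Step 1 above with $P=\id$, in which case $\Xi=0$. So $\delta J$ vanishes to an order greater than one, and $J$ is constant. This is the energy identity from time $s'$. Together with (L) it bounds $\int_{s'}^T|v_r|_{1/2}^2dr$ uniformly in $s'$, and we let $s'\downarrow s$. \qed

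\section{Quasilinear systems: proof of Theorem \ref{thm:quasi}}\label{sec:quasi}

In this section $\gamma\in(1/3,1/2]$, $N=2$, $\Lambda=1-\Delta$ and $\sigma=\kappa=1/2$, so that $\varepsilon=\frac32-\frac1{2\gamma}>0$. We use the following facts on controlled paths in Banach spaces \cite[Ch.~4 and 7]{FH}. Controlled paths are stable under products and smooth maps. The rough integral satisfies
\begin{equation}\label{eq:ri}
\int_s^ty_k\,d\X^k=y_k(s)\X^k_{t,s}+y'_{kl}(s)\X^{lk}_{t,s}+O(\tau^{3\gamma}),
\end{equation}
with a constant depending on $\varrho_\gamma(\X)$ and the controlled norm of $y$. Finally, since $\X$ is weakly geometric, the ordinary chain rule holds for sums of a rough integral and a Lebesgue integral with bounded integrand.

\subsection{Solutions are controlled paths}

For $r\in\{\ell-2,\ell-1,\ell\}$, the maps $V_k\colon H^r\to H^{r-1}$ are smooth, with derivatives bounded on bounded sets. The same holds for $V_{lk}\colon H^r\to H^{r-2}$ when $r\in\{\ell-1,\ell\}$, and $G_t\colon H^\ell\to H^{\ell-2}$ is bounded on bounded sets.

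\begin{lem}\label{lem:nonlin}
Let $u$ be a solution with $\sup_t\|u_t\|_\ell\le R$, and let $R^u_{t,s}=\delta u_{t,s}-V_k(u_s)\X^k_{t,s}$. Then
\[
\|\delta u_{t,s}\|_{\ell-1}\le C\tau^\gamma,\qquad\|R^u_{t,s}\|_{\ell-2}\le C\tau^{2\gamma},\qquad\|u^\natural_{t,s}\|_{\ell-3}\le C\tau^{3\gamma},
\]
where $C$ depends only on $R$, $\varrho_\gamma(\X)$ and the coefficients.
\end{lem}

\begin{proof}
Let $p_1,p_2,p_3$ be the best constants in the three inequalities. By definition, $p_3<\infty$. Split at the Fourier frequency $\mu=\vartheta\tau^{-\gamma}$, with $\vartheta\in(0,1]$. Using the bound $R$ for high frequencies and \eqref{eq:davie} for low frequencies, together with $\tau\lesssim\tau^{2\gamma}$, we get
\begin{align*}
\|\delta u_{t,s}\|_{\ell-1}&\lesssim\mu^{-1}+\tau^\gamma+\mu\tau^{2\gamma}+\mu^2p_3\tau^{3\gamma},\\
\|R^u_{t,s}\|_{\ell-2}&\lesssim\mu^{-2}+\mu^{-1}\tau^\gamma+\tau^{2\gamma}+\mu p_3\tau^{3\gamma}.
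\end{align*}
Thus $p_1+p_2\le C_\vartheta+C\vartheta p_3$. By Chen's relation,
\[
\delta u^\natural_{t,r,s}=\big(V_k(u_r)-V_k(u_s)-V_{lk}(u_s)\X^l_{r,s}\big)\X^k_{t,r}+\big(V_{lk}(u_r)-V_{lk}(u_s)\big)\X^{lk}_{t,r}.
\]
In $H^{\ell-3}$, the first bracket equals $DV_k(u_s)R^u_{r,s}+O(\|\delta u_{r,s}\|_{\ell-2}^2)$. Since $\|R^u\|_{\ell-2}$ is bounded, we have $\|\delta u_{r,s}\|^2_{\ell-2}\lesssim\tau^{2\gamma}+\|R^u_{r,s}\|_{\ell-2}$. The second bracket is $O(p_1\tau^\gamma)$. So \eqref{eq:sew} gives $p_3\lesssim1+p_1+p_2$, and we choose $\vartheta$ small.
\end{proof}

In particular, $(u,V(u))$ is a controlled path in $H^{\ell-2}$, with norm bounded in terms of $R$ and $\varrho_\gamma(\X)$, and \eqref{eq:quasi} holds in $H^{\ell-3}$ as a rough integral equation. The identity for $\delta u^\natural$ also shows that solutions on adjacent intervals can be concatenated.

\subsection{Linear systems with controlled coefficients}

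\begin{lem}\label{lem:coeff}
Let $L_t=\tilde a^{ij}\partial_i\partial_j+\tilde a^j\partial_j+\tilde a^0$ and $B_k(t)=\tilde b^j_k\partial_j+\tilde b^0_k$ have matrix coefficients depending on $(t,x)$. Suppose that, for some $K\ge1$:
\begin{enumerate}[label=(\alph*)]
\item the coefficients of $L$ are measurable in time, are bounded by $K$ in $C^{10}(\T^n)$, and satisfy $z\cdot\tilde a^{ij}\xi_i\xi_jz\ge K^{-1}|\xi|^2|z|^2$;
\item the coefficients of $B_k$ are controlled paths in $C^{10}(\T^n)$ of norm at most $K$, and the $\tilde b^j_k$, $1\le j\le n$, are symmetric.
\end{enumerate}
Let $w$ be a controlled path in $H^2$, with Gubinelli derivative $(B_kw)_k$, such that $dw=L_tw\,dt+B_k(t)w\,d\X^k$ in $L^2$. Then Corollary \ref{cor:key} holds for $w$ with $\alpha=0$, and its constants depend only on $K$ and $\varrho_\gamma(\X)$.
\end{lem}

\begin{proof}
Define
\[
A^1_{t,s}=\int_s^tB_k(r)\,d\X^k_r,\qquad A^2_{t,s}=\int_s^tB_k(r)A^1_{r,s}\,d\X^k_r .
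\]
These are rough integrals in the Banach spaces of differential operators of order one with $C^{10}$ coefficients, and of order two with $C^9$ coefficients. Additivity of the integral gives the algebraic relation in \eqref{eq:driver}. By \eqref{eq:ri},
\begin{align*}
A^1_{t,s}&=B_k(s)\X^k_{t,s}+B'_{kl}(s)\X^{lk}_{t,s}+O(\tau^{3\gamma}),\\
A^2_{t,s}&=B_k(s)B_l(s)\X^{lk}_{t,s}+O(\tau^{3\gamma}).
\end{align*}
So the coefficients of $A^j_{t,s}$ are $O(\tau^{j\gamma})$. The Gubinelli derivative of $B_kw$ is $B'_{kl}w+B_kB_lw$. Applying \eqref{eq:ri} to $\int B_kw\,d\X^k$, we see that $w^\natural_{t,s}=O(\tau^{3\gamma})$ in $L^2$. Thus $w$ is a solution in the sense of Definition \ref{def:sol}.

By symmetry, $Z_k=B_k+B_k^*$ is a multiplication operator. The product rule gives
\[
U^1_{t,s}=\int_s^tZ_k\,d\X^k,\qquad U^2_{t,s}=\int_s^t\big(Z_k(r)A^1_{r,s}+(A^1_{r,s})^*Z_k(r)\big)\,d\X^k_r .
\]
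Hence $U^j_{t,s}$ is a differential operator of order $j-1$, with coefficients $O(\tau^{j\gamma})$ in $C^8$. As $\Lambda$ is scalar, $[\Lambda,A^j_{t,s}]$ has order $j+1$, with coefficients $O(\tau^{j\gamma})$ in $C^7$. Likewise $[\Lambda,L_t]$ has order three. The coercivity in (L) is G\aa rding's inequality. All the required bounds thus hold between the spaces $H^r$ with $|r|\le5$, which suffices by Remark \ref{rem:range}.
\end{proof}

\subsection{Conclusion of the proof}

Let $\Theta=\Sigma^{1/2}$. Call \emph{admissible} any smooth function of $x$ and of the derivatives of order at most $\ell/2+1$ of one or two solutions. In the drift we also allow continuous dependence on $t$. Since $\ell\ge n+30$, we have $H^{\ell-2}\subset C^{\lfloor\ell/2\rfloor+11}$. By Lemma \ref{lem:nonlin}, admissible coefficients are therefore bounded in $C^{10}$, and those without explicit time dependence are controlled paths in $C^{10}$. The bounds depend only on $R$ and $\varrho_\gamma(\X)$.

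\smallskip
\emph{Step 1: symmetrization.} Suppose that $v$ solves a linear system with admissible coefficients, whose leading parts are $a^{ij}(t,x,u)\partial_i\partial_j$ in the drift and $b^j_k(x,u)\partial_j$ in the noise. By the chain rule,
\[
d\Theta(x,u)=D_u\Theta[G_t(u)]\,dt+D_u\Theta[V_k(u)]\,d\X^k .
\]
Hence $w=\Theta(x,u)v$ solves a linear system with admissible coefficients and leading parts
\[
\tilde a^{ij}=\Theta^{-1}(\Sigma a^{ij})\Theta^{-1},\qquad\tilde b^j_k=\Theta^{-1}(\Sigma b^j_k)\Theta^{-1}.
\]
By Assumption \ref{ass:quasi}, conditions (a) and (b) of Lemma \ref{lem:coeff} hold.

\smallskip
\emph{Step 2: uniqueness.} Let $u,\tilde u$ be two solutions and $v=u-\tilde u$. By the mean value formula,
\[
V_k(u)-V_k(\tilde u)=b^j_k(x,u)\partial_jv+c_kv
\]
with $c_k$ admissible. Similarly, $G_t(u)-G_t(\tilde u)$ equals $a^{ij}(t,x,u)\partial_i\partial_jv$ plus a first order expression in $v$ with admissible coefficients. Step 1 and Lemma \ref{lem:coeff} apply, and give
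\[
\sup_t\|u_t-\tilde u_t\|_{L^2}\lesssim\|u_0-\tilde u_0\|_{L^2}.
\]

\smallskip
\emph{Step 3: a priori bounds.} Suppose that $X$ and $u_0$ are smooth, and that $a,f$ are smooth in time as well. Then \eqref{eq:quasi} is a classical quasilinear system, parabolic in the sense of Petrovskii. It has a smooth local solution, which can be continued as long as its $H^\ell$ norm stays bounded \cite[Ch.~15, \S\S7--8]{Tay}. This is a solution in our sense, since its remainder is $O(\tau^2)$.

Consider the vector $v=(1,(\partial^\beta u)_{|\beta|\le\ell})$. For $|\beta|\le\ell$, the difference $\partial^\beta V_k(u)-b^j_k\partial_j\partial^\beta u$ is a finite sum of terms
\[
\varphi(x,u)\prod_i\partial^{\beta_i}u,\qquad1\le|\beta_i|\le\ell,\qquad\sum_i|\beta_i|\le\ell+1 ,
\]
where the product may be empty. We regard one factor of highest order, or the constant $1$, as a component of $v$. The other factors have order at most $\ell/2+1$ and form an admissible coefficient. The difference $\partial^\beta G_t(u)-a^{ij}\partial_i\partial_j\partial^\beta u$ is treated in the same way. There the highest factor has order at most $\ell+1$, and any two factors have total order at most $\ell+2$.

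So $v$ solves a linear system as in Step 1, with block diagonal leading parts. To the constant component we assign the leading parts $\Delta$ and $0$, and the symmetrizer $1$. Let $w=w(u)$ be the symmetrized vector, so that
\[
\|w\|_{L^2}^2=\|1\|_{L^2}^2+\sum_{|\beta|\le\ell}\la\Sigma(x,u)\partial^\beta u,\partial^\beta u\ra .
\]
As long as $\sup_{r\le t}\|u_r\|_\ell\le R$, Lemmas \ref{lem:nonlin} and \ref{lem:coeff} give
\begin{gather}
\|u_t-u_0\|_{L^\infty}\le C_Rt^\gamma,\qquad\|w_t\|_{L^2}^2\le\|w_0\|_{L^2}^2+C_Rt^\eta,\label{eq:boot}\\
\sum_{\lambda>K}\|P_\lambda w_t\|_{L^2}^2\le\sum_{\lambda>K}\|P_\lambda w_0\|_{L^2}^2+C_RK^{-\varepsilon}.\label{eq:tail}
\end{gather}
Here $C_R$ depends on the path only through $\varrho_\gamma(\X)$, and does not depend on time derivatives of $a,f$.

Let $\|u_0\|_\ell\le R_0$, where we use the norm $\|u\|_\ell^2=\sum_{|\beta|\le\ell}\|\partial^\beta u\|_{L^2}^2$. Choose $c_1=c_1(R_0)\ge1$ such that $c_1^{-1}\le\Sigma(x,z)\le c_1$ for $|z|\le\|u_0\|_{L^\infty}+1$. Put $R^2=c_1(c_1R_0^2+1)+1$, and choose $T_0>0$ with $C_R(T_0^\gamma+T_0^\eta)\le1$. For $t\le T_0$, \eqref{eq:boot} improves the bound $R^2$ to $\|u_t\|_\ell^2\le R^2-1$. By continuity, the solution exists on $[0,T_0]$ and is bounded there by $R$.

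\smallskip
\emph{Step 4: existence.} Approximate $u_0$ in $H^\ell$ by smooth data and $\X$ by smooth paths, and mollify $a,f$ in time. Assumption \ref{ass:quasi} is preserved, so Step 3 gives solutions $u^{(\nu)}$ on a common interval $[0,T_0]$. The data $w^{(\nu)}_0$ converge in $L^2$. By \eqref{eq:tail}, all the $w^{(\nu)}_t$ lie in a compact subset of $L^2$. The matrices $\Theta(x,u_t^{(\nu)})^{-1}$ lie in a compact subset of $C(\T^n)$, so the $u^{(\nu)}_t$ lie in a compact subset of $H^\ell$.

By Lemma \ref{lem:nonlin}, the $u^{(\nu)}$ are equicontinuous in $H^{\ell-1}$, and hence precompact in $C([0,T_0];H^\ell)$. The remainder bound passes to the limit. This gives a solution, which again satisfies \eqref{eq:tail}. Since $T_0$ depends only on $R_0$ and $\varrho_\gamma(\X)$, concatenation yields the maximal solution and the blow-up alternative.

\smallskip
\emph{Step 5: continuity.} By Steps 2 and 4, every solution satisfies \eqref{eq:tail} on $[0,T_0]$. The compactness argument of Step 4 therefore applies to any convergent sequence of data and rough paths, and uniqueness identifies the limit. Taking $R_0=1+\sup_{t\le T'}\|u_t\|_\ell$, we reach $T'$ in finitely many steps. \qed

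\section{A cascade to infinite frequency: proof of Theorem \ref{thm:sharp}}\label{sec:cascade}

\subsection{The operators}

Let $q=\sigma/\kappa$. The hypothesis $\sigma>\gamma(1+\kappa)$ reads
\begin{equation}\label{eq:super}
q/\gamma>1+1/\kappa .
\end{equation}
Let $(e_p)_{p\in\Z}$ be the canonical basis of $\BB_0=\ell^2(\Z;\C)$, and put
\[
\mu_p=\big|\lfloor p/2\rfloor\big|^{1/\kappa},\qquad\omega_p=\tfrac12\,\mathrm{sgn}(p)|p|^q,\qquad Le_p=-\mu_pe_p,\qquad\Lambda=1-L .
\]
We say that the edge $\{p,p+1\}$ has type $1$ if $p$ is even, and type $2$ if $p$ is odd. The edges of each type partition $\Z$. We define $B_k$ by
\[
B_ke_p=i\omega_pe_{p+1},\qquad B_ke_{p+1}=i\omega_pe_p\qquad\text{for each edge $\{p,p+1\}$ of type }k .
\]
These operators are skew-adjoint. Assumption \ref{ass:lin} follows from
\[
1+\mu_p\simeq(1+|p|)^{1/\kappa},\qquad|\omega_p|\lesssim(1+\mu_p)^\sigma,\qquad|\mu_{p+1}-\mu_p|\lesssim(1+\mu_p)^{1-\kappa}.
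\]
When $\sigma=\kappa=1/2$, identify $e_{2\xi}$ with $e^{i\xi x}(1,0)^T$ and $e_{2\xi+1}$ with $e^{i\xi x}(0,1)^T$, using normalized measure on $\T$. The first noise operator in \eqref{eq:circle} couples $e_{2\xi}$ and $e_{2\xi+1}$ with coefficient $i\xi$. The second couples $e_{2\xi+1}$ and $e_{2\xi+2}$ with coefficient $i(\xi+\frac12)$. So we recover exactly \eqref{eq:circle}.

On an edge $\{p,p+1\}$ of type $k$ with $p>0$, we have
\begin{equation}\label{eq:swap}
\exp\Big(\pm\frac{\pi}{2\omega_p}B_k\Big)\colon\ e_p\mapsto\pm ie_{p+1},\ \ e_{p+1}\mapsto\pm ie_p,
\qquad\exp\Big(\frac{\pi}{\omega_p}B_k\Big)=-\id .
\end{equation}

When $X$ moves at constant speed along a coordinate direction, or stays constant, \eqref{eq:lin} decouples into $2\times2$ systems of ODEs. The coordinates of any solution in the sense of Definition \ref{def:sol} solve these ODEs, since the terms of higher order are $o(\tau)$. For a path made of finitely many such segments and a finitely supported datum, the solution is therefore unique, finitely supported and classical.

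\subsection{A word with trivial signature}

Consider words in the letters $1,2,1^{-1},2^{-1}$, read from left to right. A word defines a lattice path in $\R^2$, in which $k^{\pm1}$ is a unit step in the $k$-th coordinate with sign $\pm$. It also defines a permutation of $\Z$, in which both $k$ and $k^{-1}$ exchange the endpoints of every edge of type $k$. We regard signatures as elements of the tensor algebra truncated at level $N$, with a submultiplicative norm. We write $\mathrm{dil}_r$ for the dilation that multiplies level $j$ by $r^j$.

\begin{lem}\label{lem:word}
There is a word $W$ whose lattice path has signature $1$ up to level $N$, and whose permutation translates the even integers by $D=2^{N+1}$.
\end{lem}

\begin{proof}
Let $W_1=12$ and $W_{j+1}=W_j\,1\,W_j^{-1}\,1^{-1}$. Each word is a group commutator of the previous one with a letter. By induction, the signature of $W_j$ differs from $1$ only at levels $\ge j$.

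We claim that $W_j$ translates even integers by $2^j$ and odd integers by $-2^j$. This is clear for $j=1$. If it holds for $j$, the four factors of $W_{j+1}$ act on an even $p$ by
\[
p\mapsto p+2^j\mapsto p+2^j+1\mapsto p+2^{j+1}+1\mapsto p+2^{j+1},
\]
and symmetrically on an odd $p$. Take $W=W_{N+1}$.
\end{proof}

\subsection{The rough path}

Let $n_W$ be the length of $W$, and let $p_0>2n_W$ be a large even integer. Set
\[
p_i=p_0+iD,\qquad h_i=p_i^{-q/\gamma},\qquad t_i=\sum_{i'<i}h_{i'},\qquad T_*=\sum_ih_i\lesssim p_0^{1-q/\gamma}.
\]
The constants below do not depend on $p_0$. On the block $[t_i,t_{i+1}]$, the path $X$ consists of $n_W$ segments of equal duration, one for each letter of $W$. We follow a marked site, which starts from $p_i$ and is moved by the successive letters. Suppose that the current letter is $k^{\pm1}$ and that the marked site lies on the edge $\{p,p+1\}$ of type $k$. The corresponding segment is then in the $k$-th coordinate, with increment $\pm\pi/(2\omega_p)$. By Lemma \ref{lem:word}, the marked site ends the block at $p_{i+1}$.

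\begin{lem}\label{lem:holder}
For $0\le s\le t<T_*$ and $|I|\le N$, we have $|\X^I_{t,s}|\lesssim\tau^{|I|\gamma}$.
\end{lem}

\begin{proof}
Each segment of block $i$ has length $\pi p_i^{-q}(1+O(1/p_i))$. The signature is a polynomial in these lengths, and equals $1$ when they coincide. Hence
\[
\mathrm{dil}_{p_i^q}\X_{t_{i+1},t_i}=1+O(1/p_i).
\]
Let $s$ belong to block $i$. Then $\mathrm{dil}_{p_i^q}\X_{t,s}$ is a product of at most two bounded factors, coming from incomplete blocks, and of factors
\[
1+O\big((p_i/p_{i'})^q/p_{i'}\big),\qquad i'\ge i,
\]
coming from complete blocks. Since $p_i^q\sum_{i'\ge i}p_{i'}^{-q-1}\lesssim1$, the product is bounded. Thus $|\X^I_{t,s}|\lesssim p_i^{-q|I|}=h_i^{|I|\gamma}$, which proves the claim when $\tau\ge h_i$.

If $\tau<h_i$ and $p_0$ is large, then $[s,t]$ is contained in blocks $i$, $i+1$ and $i+2$. There the speed of $X$ is $\lesssim h_i^{\gamma-1}$, so its length on $[s,t]$ is $\lesssim h_i^{\gamma-1}\tau\le\tau^\gamma$.
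\end{proof}

By Lemma \ref{lem:holder}, $\X$ extends continuously to $T_*$. We extend it to $[0,2T_*]$ by time reversal, $\X_{T_*+t,0}=\X_{T_*-t,0}$. The result is a weakly geometric rough path with $\varrho_\gamma(\X)\lesssim1$.

We next define two sequences of approximations. The path $X^{\nu,+}$ is constant on $[t_\nu,2T_*-t_\nu]$ and agrees with $X$ elsewhere. The path $X^{\nu,-}$ has the same increments, except that during $[t_\nu,t_{\nu+1}]$ its first coordinate increases linearly by $\pi/\omega_{p_\nu}\simeq h_\nu^\gamma$. Both have finitely many segments. Both are concatenations of at most four pieces with bounded rough path norms. Their increments agree with those of $\X$ outside $[t_\nu,2T_*-t_\nu]$, an interval which shrinks to a point. By Chen's relation,
\[
\X^{\nu,+}\to\X\qquad\text{and}\qquad\X^{\nu,-}\to\X .
\]

\subsection{The solutions}

Let $y=e_{p_0}$. Denote by $v^{\nu,\pm}$ the solution of \eqref{eq:lin} driven by $X^{\nu,\pm}$, and by $z^{\nu,\pm}$ the solution of the same equation with $L=0$, both starting from $y$.

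By \eqref{eq:swap}, at the end of each segment up to time $t_\nu$, $z^{\nu,\pm}$ is a unimodular multiple of the basis vector at the marked site. During block $i$ it is thus supported within distance $n_W$ of $p_i$. On $[t_\nu,2T_*-t_\nu]$ it is supported in $\{p_\nu,p_\nu+1\}$, and over this interval it is multiplied by $\pm1$. Afterwards the reversed path undoes the initial evolution. Hence
\[
z^{\nu,\pm}_{2T_*}=\pm y .
\]
Since the $B_k$ are skew-adjoint and $L\le0$, we have, omitting superscripts,
\[
\frac{d}{dt}|v-z|_0^2=2\la Lv,v-z\ra\le2|Lz|_0\,|v-z|_0 .
\]
Therefore
\begin{equation}\label{eq:close}
\sup_{t\le2T_*}|v^{\nu,\pm}_t-z^{\nu,\pm}_t|_0\le\int_0^{2T_*}|Lz^{\nu,\pm}_t|_0\,dt\lesssim\sum_ip_i^{1/\kappa}h_i\lesssim p_0^{1+1/\kappa-q/\gamma}.
\end{equation}
By \eqref{eq:super}, the left side is at most $1/4$ for all sufficiently large $p_0$. Taking $p_0$ large also makes $T_*$ as small as we wish.

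\smallskip
\emph{Proof of (i).} On $[0,t_\nu]$, any solution $v$ driven by $\X$ coincides with $v^{\nu,+}$, and so is finitely supported. During block $i$ it is within $1/4$ of a unit vector supported near $p_i$. This gives $|v_t|_0\ge3/4$ and $|v_t|_\beta\gtrsim p_i^{\beta/\kappa}$. These unit vectors tend weakly to zero as $t\uparrow T_*$. By weak continuity, $v_{T_*}$ is uniquely determined and $|v_{T_*}|_0\le1/4$.

\smallskip
\emph{Proof of (ii).} The $v^{\nu,\pm}$ satisfy the energy identity, so they are bounded by $1$ in $\BB_0$. Lemma \ref{lem:rem}, which does not require \eqref{eq:cond}, gives uniform remainder bounds and equicontinuity in $\BB_{-\sigma}$. Along a subsequence, $v^{\nu,\pm}$ converges in $C([0,2T_*];\BB_{-\sigma})$, and weakly in $\BB_0$ at each time, to a path $v^\pm$. The remainder bound passes to the limit, so $v^\pm$ is a solution driven by $\X$. Lower semicontinuity gives the energy inequality, and with it $v^\pm\in L^2(0,2T_*;\BB_{1/2})$. Applied to \eqref{eq:close}, it also gives $|v^\pm_{2T_*}\mp y|_0\le1/4$. \qed

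\begin{rem}
Without dissipation the construction works for every $\gamma<1$. Remove the term $\partial_x^2v\,dt$ from \eqref{eq:circle} and use the scale $\Lambda=1+|\partial_x|$, so that $\sigma=q=1$. Then $v=z$, and \eqref{eq:super} is needed only to ensure $T_*<\infty$, for which $\gamma<1$ suffices. We obtain two bounded $L^2$ solutions with the same datum $y$ and final values $\pm y$. Thus uniqueness fails for rough symmetric hyperbolic systems with smooth coefficients, even in the Young regime. An $L^2$ theory of the kind developed in \cite{BG} cannot cover all such systems.
\end{rem}

\section{Further examples}\label{sec:examples}

\subsection{Systems with random generators}

Let $L_t$ be a uniformly strongly elliptic second order system on $\T^n$, with coefficients that are measurable in time and bounded in every $C^r(\T^n)$. Let $B_k=b^j_k(x)\partial_j+b^0_k(x)$ have smooth coefficients, with $b^j_k$ symmetric for $1\le j\le n$. Then Assumption \ref{ass:lin} holds with $\sigma=\kappa=1/2$, and Theorem \ref{thm:lin} applies for $\gamma\in(1/3,1/2]$. As in the subcritical theory of \cite{GHN}, the result is deterministic. The operators $L_t$ may therefore be random, and need not be adapted to the noise.

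\subsection{The Stokes system with transport noise}

Let $\Pi$ be the Leray projection on $\T^n$, and let $\xi_1,\dots,\xi_d$ be smooth divergence-free vector fields. On the space of divergence-free fields, take $L=\Delta$ and $B_k=\Pi(\xi_k\cdot\nabla)$. This is the linear part of the rough Navier--Stokes equation of \cite{HLN}. The $B_k$ are nonlocal, but they are skew-adjoint and $\Pi$ commutes with $\Lambda=1-\Delta$. Theorem \ref{thm:lin} gives uniqueness of bounded $L^2$ solutions, the energy identity and smoothing for $\gamma\in(1/3,1/2]$.

\subsection{Operators of other orders}

Let $L=-(-\Delta)^{r/2}$ on $\T^n$ with $r\ge1$. Let the $B_k$ be classical matrix pseudodifferential operators of order $r'$ with skew-Hermitian principal symbols. With $\Lambda=(1-\Delta)^{r/2}$ we have $\sigma=r'/r$ and $\kappa=1/r$, so that \eqref{eq:cond} becomes
\[
\gamma>\frac{r'}{r+1},
\]
whereas the subcritical condition is $\gamma>r'/r$. For the bi-Laplacian, this allows symmetric first order noise for $\gamma>1/5$. It also allows rough dispersion $B_k=i\,\partial_j\big(c^{jl}_k(x)\partial_l\,\cdot\big)$, with Hermitian matrices $c^{jl}_k=c^{lj}_k$, for $\gamma>2/5$, and in particular for Brownian motion.

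\end{document}
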